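# A short proof of the product formula for the R-matrix of twisted and untwisted quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damiani proved an explicit product formula for the universal R-matrix of every quantum affine algebra. We give a short proof from general facts about quantum Kac–Moody algebras. The imaginary factor of $U^+$ is a self-dual bialgebra. Its commutativity follows from its cocommutativity, and its bilinear form is read off from one quadratic relation for each pair of vertices.

## 1. Introduction

**Known results.** In finite type the product formula is due to Rosso [R], Kirillov–Reshetikhin [KR] and Levendorskii–Soibelman [LS]. Khoroshkin and Tolstoy gave it for the untwisted affine types and for $A_2^{(2)}$ [KT1, KT2]. Proofs using the braid group were given for $A_1^{(1)}$ in [LSS], and for all untwisted types by Damiani [D2], building on [D1, B1, B2]. Damiani [D] then proved it in all affine types.

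To my knowledge, [D] is still the simplest complete proof in this generality. Later work on PBW bases [A, BN] rests on the same kind of root-vector calculations. The factorizations obtained from currents or shuffle algebras [EKP, N] start from the loop presentation. Identifying that presentation with the Drinfeld–Jimbo algebra [B1, D3] again uses those calculations.

**What is new.** The theorem is Damiani's; the new part is the proof, chiefly §§5–6. It removes the following steps of [D]:

- the homomorphisms from $U_q(A_1^{(1)})$ and $U_q(A_2^{(2)})$, and the separate study of these two algebras ([D, §§2.2–4], [D1], [B1]);
- the case-by-case Weyl group computations for $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$ ([D, §5.2]);
- the Heisenberg relations and the Levendorskii–Soibelman straightening formula;
- the partial R-matrices and coproduct computations imported from [LS, D2].

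We use neither the loop presentation nor canonical bases. The affine PBW theorem is a by-product. The facts about quantum groups that we quote hold for every symmetrizable Kac–Moody algebra, and none concerns imaginary root vectors.

**Credit for ideas.** Lemma 2 contains Bernstein's relations (see [L2, B1]). Lemma 3 is a two-sided form of a factorization found in [L, §40.2], [B2], [Ki] and [T2]. We prove both. The weight conditions of Lemma 4 are modelled on semicuspidality [M] and on slope conditions [N]. McNamara [M] studies the truncated coproduct of §5 in symmetric type, using KLR algebras. The use of self-duality is inspired by Zelevinsky [Z].

## 2. The theorem

We follow the conventions of [D]. We work over $\mathbb K=\mathbb Q(q)$; scalars may be extended at the end. Put $[m]_q=(q^m-q^{-m})/(q-q^{-1})$.

**Roots.** Let $(a_{ij})$ be an affine Cartan matrix on $I=\{0,\dots,n\}$, and let $I_0=I\setminus\{0\}$. Write $(\alpha_i|\alpha_j)=d_ia_{ij}$ with coprime positive integers $d_i$, and put $q_i=q^{d_i}$. The affine simple root $\alpha_0$ has coefficient $1$ in the null root $\delta$.

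In type $A_{2n}^{(2)}$ the vertices $1,\dots,n,0$ form a chain, with $d_1=1$, $d_0=4$ and $\delta=\alpha_0+2(\alpha_1+\dots+\alpha_n)$. We call its vertex $1$ *exceptional*. All other vertices of $I_0$, in every type, are *ordinary*.

Put $\tilde d_i=1$ in the untwisted types and in $A_{2n}^{(2)}$, and $\tilde d_i=d_i$ otherwise. Every real root is $m\delta+\gamma$, where the *finite part* $\gamma$ is a root, or twice a root, of the finite system on $I_0$. The real roots whose finite part is proportional to $\alpha_i$ are $m\tilde d_i\delta\pm\alpha_i$ and, if $i$ is exceptional, $(2m+1)\delta\pm2\alpha_i$.

**The algebra.** Let $U$ be the Drinfeld–Jimbo algebra with generators $E_i,F_i,K_i^{\pm1}$. It has two anti-involutions. The first, $\Omega$, exchanges $E_i$ and $F_i$ and inverts $K_i$ and $q$. The second, $\Xi$, fixes $E_i,F_i,q$ and inverts $K_i$. The braid automorphisms commute with $\Omega$, satisfy $\Xi T_i\Xi=T_i^{-1}$, and are given by $T_iK_\eta=K_{s_i\eta}$ and
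$$T_iE_i=-F_iK_i,\qquad T_iE_j=\sum_{k=0}^{-a_{ij}}(-1)^{k-a_{ij}}q_i^{-k}E_i^{(-a_{ij}-k)}E_jE_i^{(k)}\quad(j\ne i).$$
Together with the diagram automorphisms, they define $T_w$ for $w$ in the extended affine Weyl group.

**Root vectors.** Define $\lambda_i$ by $(\lambda_i|\alpha_j)=\tilde d_i\delta_{ij}$ for $i,j\in I_0$. For $\mu\in\bigoplus\mathbb Z\lambda_i$, the extended Weyl group contains the translation $t_\mu:\eta\mapsto\eta-(\mu|\eta)\delta$. Let $\lambda=\sum\lambda_i$. Choose any reduced expression $t_\lambda=s_{\iota_1}\cdots s_{\iota_N}\tau$, with $\tau$ a diagram automorphism, and put $\iota_{m+N}=\tau(\iota_m)$ for $m\in\mathbb Z$. This doubly infinite word is reduced. Set
$$E_{\beta_m}=\begin{cases}T_{\iota_1}\cdots T_{\iota_{m-1}}E_{\iota_m}&m\ge1,\\ T_{\iota_0}^{-1}\cdots T_{\iota_{m+1}}^{-1}E_{\iota_m}&m\le0,\end{cases}$$
where $\beta_m$ denotes the weight. The $\beta_m$ are the inversions of the powers of $t_\lambda$. Hence they list each positive real root once, and the finite part of $\beta_m$ is positive exactly when $m\le0$.

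For $r\ge1$ let $I^r=\{i\in I_0:\tilde d_i\mid r\}$. Put $\psi_{i,0}=1$ and, for $m\ge1$,
$$\psi_{i,m}=(q_i-q_i^{-1})\big(E_{m\tilde d_i\delta-\alpha_i}E_i-q_i^{-2}E_iE_{m\tilde d_i\delta-\alpha_i}\big).$$
The imaginary root vectors $E_{r,i}$, for $i\in I^r$, are defined by
$$\Psi_i(u):=\sum_{m\ge0}\psi_{i,m}u^{m\tilde d_i}=\exp\Big((q_i-q_i^{-1})\sum_rE_{r,i}u^r\Big).$$
Put $F_\beta=\Omega E_\beta$ and $F_{r,i}=\Omega E_{r,i}$.

**The R-matrix.** Give $U^+\otimes U^+$ the product $(a\otimes b)(a'\otimes b')=q^{(\operatorname{wt}b|\operatorname{wt}a')}aa'\otimes bb'$. Let $\rho:U^+\to U^+\otimes U^+$ be the homomorphism with $\rho E_i=E_i\otimes1+1\otimes E_i$. The Killing form is the Hopf pairing for the coproduct $\Delta E_i=E_i\otimes1+K_i\otimes E_i$. On $U^+\times U^-$ it is the graded pairing determined by
$$(1,1)=1,\qquad (E_i,F_j)=\frac{\delta_{ij}}{q_i^{-1}-q_i},\qquad (x,yy')=(\rho x,y\otimes y').$$
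Let $\Theta$ be its canonical tensor. The universal R-matrix is $R=\Theta q^{-t_\infty}$, where $q^{-t_\infty}$ acts by $q^{-(\eta|\eta')}$ on a tensor product of vectors of weights $\eta,\eta'$ [T1].

For a real root $\beta$ put $q_\beta=q^{(\beta|\beta)/2}$, $(k)_\beta=(q_\beta^{2k}-1)/(q_\beta^2-1)$, and
$$\Theta_\beta=\sum_{k\ge0}\frac{(q_\beta^{-1}-q_\beta)^k}{(k)_\beta!}\,E_\beta^k\otimes F_\beta^k .$$

**The constants.** Choose signs $o(i)$, $i\in I_0$, opposite on adjacent vertices. For $i,j\in I^r$ put $D=\max(\tilde d_i,\tilde d_j)$ and
$$B^r_{ij}=(o(i)o(j))^{r/D}\,D\,\big[(\alpha_i|\alpha_j)/D\big]_{q^r},$$
except that $B^r_{11}=[2]_{q^r}(q^{2r}-(-1)^r+q^{-2r})$ at the exceptional vertex.

For $J\subseteq I^r$, let $M^r(J)$ be the principal minor of $B^r$ on $J$, with $M^r(\emptyset)=1$. If $i,j$ are joined by a path $P$ in $J$, put
$$M^r_{ij}(J)=M^r(J\setminus P)\prod_{\text{edges }kl\text{ of }P}(-B^r_{kl}).$$
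Otherwise put $M^r_{ij}(J)=0$. All the minors are nonzero; §7 gives them in closed form.

**Theorem** ([D, Theorems 7.3.3 and 7.6.1]). *In every affine type the following hold.*

**(a)** *The $E_{r,i}$ commute, and*
$$(E_{r,i},F_{r,j})=-\frac{q^r-q^{-r}}{r(q_i-q_i^{-1})(q_j-q_j^{-1})}\,B^r_{ij}.$$

**(b)** *We have*
$$R=\big(\Theta_{\beta_0}\Theta_{\beta_{-1}}\cdots\big)\;\Theta_{\rm im}\;\big(\cdots\Theta_{\beta_2}\Theta_{\beta_1}\big)\;q^{-t_\infty},$$
*where*
$$\Theta_{\rm im}=\prod_{r\ge1}\exp\Big(-\sum_{i,j\in I^r}\frac{r(q_i-q_i^{-1})(q_j-q_j^{-1})}{q^r-q^{-r}}\,\frac{M^r_{ij}(I^r)}{M^r(I^r)}\,E_{r,i}\otimes F_{r,j}\Big).$$

**(c)** *For $i\in I^r$ let $J=\{j\in I^r:j\ge i\}$, and put*
$$\bar E_{r,i}=\sum_{j\in J}[d_j]_qM^r_{ij}(J)E_{r,j},\qquad \bar F_{r,i}=\Omega\bar E_{r,i},\qquad c_{r,i}=\frac{[d_i]_q[r]_q}{r}M^r(J)M^r(J\setminus\{i\}).$$
*Then $(\bar E_{r,i},\bar F_{r,j})=\delta_{ij}c_{r,i}/(q_i^{-1}-q_i)$, and*
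$$\Theta_{\rm im}=\prod_{r\ge1}\prod_{i\in I^r}\exp\Big(\frac{q_i^{-1}-q_i}{c_{r,i}}\,\bar E_{r,i}\otimes\bar F_{r,i}\Big).$$

These uniform expressions replace the tables of [D]. The vectors $\bar E$ of [D, §7.4] solve the same triangular system as ours, so they agree with ours up to scalars. Rescaling $\bar E_{r,i}$ by $a$ multiplies $c_{r,i}$ by $a\,\Omega(a)$ and leaves each exponential unchanged.

## 3. Preliminaries

### Quoted facts

Our $T_i$ is Lusztig's $T''_{i,1}$ conjugated by the automorphism $E_j\mapsto-E_j$, $F_j\mapsto-F_j$. The *$i$-weight* of a homogeneous element $x$ is $(\operatorname{wt}x|\alpha_i)/d_i$.

**(F1)** [L, 1.2, 3.1.6, 33.1] The algebra $U^+$ has a nondegenerate, symmetric, graded, $\Xi$-invariant form with
$$\langle1,1\rangle=1,\qquad\langle E_i,E_i\rangle=\nu_i:=(1-q_i^{-2})^{-1},\qquad\langle x,yz\rangle=\langle\rho x,y\otimes z\rangle .$$
Let $\nu_i\partial_i$ and $\nu_i\partial_i'$ be the adjoints of right and left multiplication by $E_i$. Then
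$$\partial_i(xy)=q^{(\operatorname{wt}y|\alpha_i)}(\partial_ix)y+x\,\partial_iy,\qquad \partial'_i(xy)=(\partial'_ix)y+q^{(\operatorname{wt}x|\alpha_i)}x\,\partial'_iy,$$
$$(q_i-q_i^{-1})[x,F_i]=(\partial_ix)K_i-K_i^{-1}\partial_i'x .$$

**(F2)** [L, 38.1, 38.2.1] We have $\ker\partial_i'=U^+\cap T_i^{-1}U^+$ and $\ker\partial_i=U^+\cap T_iU^+$. The map $T_i:\ker\partial'_i\to\ker\partial_i$ is an isometry. Multiplication gives isomorphisms
$$\mathbb K[E_i]\otimes\ker\partial_i'\;\cong\;U^+\;\cong\;\ker\partial_i\otimes\mathbb K[E_i].$$
By (F1) these are isometries, and $\langle E_i^k,E_i^k\rangle=\nu_i^k\,(k)_{\alpha_i}!$.

**(F3)** [L, 40.1.2], [J, 8.20], [B1] If $w\alpha_i>0$, then $T_wE_i\in U^+$. If $w\alpha_i=\alpha_j$, then $T_wE_i=E_j$. Applying $\Xi$ gives the same statements for products of the $T_j^{-1}$.

**(F4)** [L, 33.1.3] The character of $U^+$ is $\prod_{\alpha>0}(1-e^\alpha)^{-\operatorname{mult}\alpha}$.

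**(F5)** [L, 3.5.6–7, 5.2.2, 37.1.2] For integers $n_j\ge0$, the quotient $U^+/\sum_jU^+E_j^{n_j+1}$ is an integrable lowest weight module whose generator has $j$-weight $-n_j$. On integrable modules there is an operator $T''_{i,1}$, compatible with the automorphism of the same name. It sends a vector $\xi$ of $i$-weight $-l$ with $F_i\xi=0$ to $E_i^{(l)}\xi$.

### Strings

Fix $i$ and write $[k]_i=[k]_{q_i}$. For $x\in U$ of $i$-weight $k$ define
$$e(x)=xE_i-q_i^kE_ix,\qquad f(x)=K_i^{-1}[x,F_i].$$
Expanding gives $(ef-fe)x=[k]_i\,x$. By (F1), $e$ preserves $\ker\partial_i'$. Put $e^{(k)}=e^k/[k]_i!$.

**Lemma 1.** *Let $v\in U^+$ be homogeneous of $i$-weight $-l\le0$, with $\partial_iv=\partial_i'v=0$. Then*
$$fe^{(k)}v=[l-k+1]_i\,e^{(k-1)}v\quad(k\ge1),\qquad T_i^{-1}v=(-1)^le^{(l)}v .$$

*Proof.* We have $fv=0$, so the first formula is the usual $\mathfrak{sl}_2$ induction.

For the second, take the module in (F5) with $n_i=0$ and the other $n_j$ large, and let $\xi$ be its generator. The element $v'=\Xi v$ commutes with $F_i$, and $T_iv'\in U^+$. Applying (F5) to $\xi$ and to $v'\xi$ gives
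$$T_iv'\equiv(-1)^lE_i^{(l)}v'\pmod{U^+E_i}.$$
Applying $\Xi$, we get $T_i^{-1}v\equiv(-1)^le^{(l)}v$ modulo $E_iU^+$. Both sides lie in $\ker\partial_i'$, so they are equal by (F2). ∎

### Translations

Put $T=T_{t_\lambda}$ and $Y_i=T_{t_{\lambda_i}}$.

**Lemma 2.** *The $Y_i$ commute and have product $T$. For $j\ne i$ in $I_0$, $Y_j$ fixes $E_i,F_i,K_i$. If $i$ is ordinary, then*
$$(Y_iT_i^{-1})^2=\prod_{j\in I_0\setminus\{i\}}Y_j^{-a_{ij}\tilde d_i/\tilde d_j}.\tag{1}$$

*Proof.* Lengths add in a product $ww'$ unless some positive root $\beta$ has $w\beta<0$ and $w'^{-1}\beta<0$. For two dominant translations, the finite part of such a $\beta$ would be both positive and negative. This and (F3) give the first two assertions.

Let $w=t_{\lambda_i}s_i$. Since $w\alpha_i>0$, we have $T_w=Y_iT_i^{-1}$. Also, $w^2$ is the translation by the dominant weight
$$\lambda_i+s_i\lambda_i=\sum_{j\ne i}(-a_{ij}\tilde d_i/\tilde d_j)\lambda_j .$$
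It remains to show that lengths add in $w\cdot w$. Suppose $\beta=m\delta+\gamma>0$, while
$$w\beta=s_i\beta-(\lambda_i|s_i\gamma)\delta\quad\text{and}\quad w^{-1}\beta=s_i\beta+(\lambda_i|\gamma)\delta$$
are negative. Then $\beta\ne\alpha_i$, so $s_i\beta>0$, and hence $\gamma<0<s_i\gamma$. As $i$ is ordinary, $\gamma=-\alpha_i$ and $m\ge\tilde d_i$. But then $w\beta=(m-\tilde d_i)\delta+\alpha_i>0$, a contradiction. ∎

For $i\in I_0$ and $m\ge0$ define
$$x_{i,m}=T^{-m}E_i,\qquad y_{i,m}=T^m(T_i^{-1}E_i)=T^m(-K_i^{-1}F_i).$$
By Lemma 2, $T$ may be replaced by $Y_i$ here. These elements are root vectors:
$$x_{i,m}=E_{m\tilde d_i\delta+\alpha_i}\quad(m\ge0),\qquad y_{i,m}=E_{m\tilde d_i\delta-\alpha_i}\quad(m\ge1).$$
Indeed, $\alpha_i=\beta_k$ for some $-N<k\le0$, and $E_{\beta_k}=E_i$ by (F3). With $j=\iota_{k+N}$ we have
$$T=(T_{\iota_1}\cdots T_{\iota_{k+N-1}})\,T_j\,(\tau T_{\iota_{k+1}}\cdots T_{\iota_0}).$$
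The last factor sends $E_i,F_i,K_i$ to $E_j,F_j,K_j$, so $y_{i,1}=E_{\beta_{k+N}}$. The remaining cases follow from the periodicity of $\iota$.

Suppose $i,j\in I_0$ and $a_{ij}=-1$. Then $i$ is ordinary and $k=\tilde d_i/\tilde d_j$ is an integer. Put $s=q_i^{-1}=q^{(\alpha_i|\alpha_j)}$, and let $Y$ be the right side of (1). Applying $Y_iT_i^{-1}Y_i=YT_i$ to $E_j$ gives $Y_i^{-1}T_iE_j=Y^{-1}T_i^{-1}E_j$. Expand this and apply $Y_i^{-m}$:
$$x_{i,m+1}x_{j,0}-s\,x_{j,0}x_{i,m+1}=x_{j,k}x_{i,m}-s\,x_{i,m}x_{j,k}.\tag{2}$$

## 4. Splitting off the real roots

Put $S_m=T_{\iota_m}\cdots T_{\iota_0}$ for $m\le0$, and $S_m=T_{\iota_m}^{-1}\cdots T_{\iota_1}^{-1}$ for $m\ge1$. Define graded subalgebras
$$U_\le=\{x\in U^+:S_mx\in U^+\text{ for all }m\le0\},\qquad U_\ge=\{x\in U^+:S_mx\in U^+\text{ for all }m\ge1\},$$
and $Z=U_\le\cap U_\ge$. Let $U_>$ be the span of the monomials $E_{\beta_0}^{k_0}E_{\beta_{-1}}^{k_{-1}}\cdots$, and $U_<$ the span of the monomials $\cdots E_{\beta_2}^{k_2}E_{\beta_1}^{k_1}$. By (F3), $U_>Z\subseteq U_\ge$ and $ZU_<\subseteq U_\le$.

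**Lemma 3.** *Multiplication is an isometric isomorphism*
$$\mathbb K[E_{\beta_0}]\otimes\mathbb K[E_{\beta_{-1}}]\otimes\cdots\otimes Z\otimes\cdots\otimes\mathbb K[E_{\beta_2}]\otimes\mathbb K[E_{\beta_1}]\longrightarrow U^+,$$
*and $\langle E_\beta^k,E_\beta^k\rangle=(1-q_\beta^{-2})^{-k}(k)_\beta!$. The weights of $Z$ are multiples of $\delta$. Moreover $TZ=Z$, and $T^{-1}$ preserves the form on $U_\ge$.*

*Proof.* Consider the first assertion for a finite reduced word, cut between positions $0$ and $1$. Here $Z$ is defined using only the $S_m$ that this word provides.

*The assertion does not depend on the position of the cut.* Let $i=\iota_0$. By (F2) and (F3), all factors after the first lie in $\ker\partial_i'$. So the assertion says that they give an isometric factorization of $\ker\partial_i'$. Now move the cut one step to the left. The map $T_i$ carries these factors to the new factors other than the last one, which is $\mathbb K[E_i]$. The new assertion says that these images give an isometric factorization of $\ker\partial_i$. The two assertions are equivalent by (F2).

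*Adding a letter.* Suppose the assertion holds for a word, and put the cut at its right end. Then $U^+\cong V\otimes Z'$, where $V$ is the product of the polynomial factors. Append a letter $j$ that keeps the word reduced. By (F3), $E_j\in Z'$. So right multiplication by $E_j$ acts on the factor $Z'$ alone, and therefore so does its adjoint. Thus $\ker\partial_j\cong V\otimes(Z'\cap\ker\partial_j)$, and (F2) gives the assertion for the longer word.

Induction now proves the finite case. Weight spaces are finite-dimensional, so in each weight the factorization stabilizes as the word grows. This proves the infinite case.

Moving the cut carries $E_{\beta_m}^k$ isometrically to $E_{\iota_m}^k$, which gives the norms. Dividing (F4) by the characters of the real factors gives the weights of $Z$. Finally, $T^{-1}=\tau^{-1}S_N$ moves the cut by one period and restores the original word. This gives the last sentence of the lemma. ∎

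Let $h$ be the linear function with $h(\delta)=0$ and $h(\alpha_i)=1$ for $i\in I_0$. Then $h(\beta_m)>0$ for $m\le0$, and $h(\beta_m)<0$ for $m\ge1$. In particular $h(\alpha_0)<0$.

Let $x\in U^+$ be homogeneous. If the component of $\rho x$ in $U^+_\eta\otimes U^+_\zeta$ is nonzero, call $\eta$ a *prefix* and $\zeta$ a *suffix* of $x$. An equivalent condition is $\langle x,U_\eta^+U_\zeta^+\rangle\ne0$. We use two properties.

- A prefix of $xy$ is the sum of a prefix of $x$ and a prefix of $y$. The same holds for suffixes.
- Write a component of $\rho x$ as $\sum b_k\otimes c_k$ with the fewest possible terms. By coassociativity, prefixes of the $b_k$ are prefixes of $x$, and suffixes of the $c_k$ are suffixes of $x$.

**Lemma 4.** *We have $U_\le=ZU_<$ and $U_\ge=U_>Z$. A homogeneous $x\in U^+$ lies*

- *in $U_\le$ if and only if all its prefixes have $h\le0$;*
- *in $U_\ge$ if and only if all its suffixes have $h\ge0$;*
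- *in $U_>$ if and only if all its nonzero suffixes have $h>0$.*

*In particular, $U_>$ is a subalgebra.*

*Proof.* Let $w=s_{j_l}\cdots s_{j_1}$ be reduced, and suppose $T_{j_k}\cdots T_{j_1}x\in U^+$ for all $k\le l$. We claim that for every prefix $\eta$ of $x$, the weight $w\eta$ is a nonnegative combination of simple roots.

We use induction on $l$. Put $i=j_1$, and choose homogeneous $a,b$ with $\operatorname{wt}a=\eta$ and $\langle x,ab\rangle\ne0$. By (F2) we may take $b=E_i^kb'$ with $b'\in\ker\partial_i'$. Since $x\perp E_iU^+$, we may replace $aE_i^k$ by its component $a'$ in $\ker\partial_i'$. Then $\langle T_ix,(T_ia')(T_ib')\rangle\ne0$. By induction, $w(\eta+k\alpha_i)$ is nonnegative. Since $w\alpha_i<0$, the claim follows.

By the claim, no $\beta_m$ with $m\le0$ is a prefix of an element of $U_\le$. So $U_\le$ is orthogonal to the right ideal
$$\mathcal R=\sum_{m\le0}E_{\beta_m}U^+.$$
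By Lemma 3, $\mathcal R$ contains every weight space with $h>0$. Hence elements of $U_\le$ satisfy the prefix condition. Conversely, that condition makes $x$ orthogonal to $\mathcal R$, so $x\in ZU_<$ by Lemma 3.

The mirror argument, obtained by applying $\Xi$, treats $U_\ge$. It shows that $U_\ge$ is orthogonal to $\mathcal L=\sum_{m\ge1}U^+E_{\beta_m}$, and that $\mathcal L$ contains every weight space with $h<0$.

Let $Z_+$ be the span of the nonzero weight spaces of $Z$. Since $\mathcal LZ\subseteq\mathcal L$, Lemma 3 gives
$$\mathcal L+U^+Z_+=\mathcal L+U_>Z_+=(U_>)^\perp .$$
This left ideal is generated by elements of nonzero weight with $h\le0$. It also contains all such elements, since $U_>$ has no such weights. This proves the last equivalence. ∎

It follows that $\partial'_iU_\le=0$ for $i\in I_0$, and that $\partial_i'x_{i,m}=0$ for $m\ge1$.

## 5. The imaginary factor

For $z\in Z$, let $\rho_0z$ be the part of $\rho z$ whose left factor has $h=0$. By Lemma 4 it lies in $Z\otimes Z$, and all other terms of $\rho z$ have a left factor with $h<0$. Hence $\rho_0:Z\to Z\otimes Z$ is an algebra homomorphism. There is no twist, because $(\delta|\delta)=0$. The form on $Z$ is nondegenerate by Lemma 3, and
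$$\langle z,z'z''\rangle=\langle\rho_0z,z'\otimes z''\rangle.\tag{3}$$
Since $T$ is an isometric automorphism of $Z$, it commutes with $\rho_0$.

Fix $i\in I_0$ and omit it from the notation where possible. Put $\phi_m=\partial_ix_m$, so that $\phi_0=1$. For $m\ge1$ we have $\phi_m=(q_i-q_i^{-1})f(x_m)$ and $\psi_m=(q_i-q_i^{-1})e(y_m)$. Moreover,
$$T^{-m}e(y_m)=y_0x_m-q_i^{-2}x_my_0=f(x_m).$$
Therefore
$$\psi_m=T^m\phi_m.\tag{4}$$

**Lemma 5.** *The elements $\psi_{j,m}$ lie in $Z$ and generate it. Furthermore,*
$$\rho x_m=x_m\otimes1+\sum_{k=0}^mT^{-k}\phi_{m-k}\otimes x_k+(\text{terms whose left factor has }h<0),\tag{5}$$
$$\rho_0\phi_m=\sum_{k=0}^mT^{-k}\phi_{m-k}\otimes\phi_k.\tag{6}$$

*Proof.* The element $x_m$ lies in $U_>$ and has $h=1$, so its proper prefixes have $h\le0$. By Lemma 4, the terms of $\rho x_m$ whose left factor has $h=0$ lie in $Z\otimes U_>$. Their right factors have finite part $\alpha_i$. These terms therefore have the form $\sum_k\phi_{m,k}\otimes x_k$, with $\phi_{m,k}\in Z$ and $\phi_{m,0}=\phi_m$.

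For $z\in Z$ we get
$$\langle x_m,zx_k\rangle=\nu_i\langle\phi_{m,k},z\rangle.\tag{7}$$
Applying the isometry $T^{-1}$ shows that $\phi_{m+1,k+1}=T^{-1}\phi_{m,k}$. This proves (5). The identity $\rho\,\partial_i=(1\otimes\partial_i)\rho$ then gives (6). By (4), $\psi_m\in Z$.

Let $\pi$ be the orthogonal projection onto $Z$; it kills $\mathcal R$ and $\mathcal L$. Write a homogeneous $z\in Z_+$ as $\sum_{j\in I}a_jE_j$ with homogeneous $a_j$. The term $a_0E_0$ lies in $\mathcal L$. For $j\in I_0$, the weight of $a_j$ has finite part $-\alpha_j$, so Lemma 3 gives $a_j\in\mathcal R+\sum_{m\ge1}Zy_{j,m}$.

For $z'\in Z$ we have $z'E_jy_{j,m}\in\mathcal R$, and hence
$$\pi(z'y_{j,m}E_j)=z'\psi_{j,m}/(q_j-q_j^{-1}).$$
Thus $z=\pi z\in\sum_{j}\sum_{m\ge1}Z\psi_{j,m}$. Induction on the weight proves generation. ∎

Put $p=1$ if $i$ is ordinary and $p=2$ if $i$ is exceptional. Let $\kappa=(q_i-q_i^{-1})[p]_i[p+1]_i$.

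**Lemma 6.** *We have $T\psi_1=\psi_1$, $\;e\psi_1=\kappa x_1$ and $f\psi_1=\kappa y_1$.*

*Proof.* It suffices to find $v$ as in Lemma 1, with $l=2p$, such that
$$y_1=e^{(p-1)}v,\qquad x_1=e^{(p+1)}v .$$
Then $fx_1=[p]_ie^{(p)}v=ey_1$. So $\phi_1=\psi_1=T\phi_1$ by (4), and the other two formulas follow from Lemma 1.

*Ordinary vertex.* Applying (1) to $E_i$ gives $y_1=T_ix_1$. Hence $\partial_iy_1=0$ by (F2). Also $\partial_i'y_1=0$, since $y_1\in U_\le$. By Lemma 1 we can take $v=y_1$.

*Exceptional vertex.* Take $v=E_{\delta-2\alpha_1}$. Its weight does not involve $\alpha_1$, so $\partial_1v=\partial_1'v=0$. By Lemma 1, $ev\ne0$.

A prefix of $ev$ is $\eta$ or $\eta+\alpha_1$, where $\eta$ is a prefix of $v\in U_\le$. If $h(\eta)=0$, then $\eta$ is a weight of $Z$ and $\eta\le\delta-2\alpha_1$, so $\eta=0$. But $\alpha_1$ is not a prefix of $ev$, because $\partial_1'(ev)=0$. By Lemma 4, $ev\in(ZU_<)_{\delta-\alpha_1}=\mathbb Ky_1$. Rescale $v$ so that $ev=y_1$.

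Now $e^3v$ is a multiple of $[\psi_1,x_0]$, so it lies in $(U_\ge)_{\delta+\alpha_1}=\mathbb Kx_1\oplus x_0Z_\delta$. It is killed by $\partial_1'$, whereas $\partial_1'(x_0z)=z$ for $z\in Z$. Hence $e^{(3)}v=\epsilon x_1$ for a scalar $\epsilon$. Applying $f$ gives $T\phi_1=\psi_1=\epsilon\phi_1$. It remains to show that $\epsilon=1$.

If $n\ge2$, apply $\partial_1$ to (2) with $(i,j,m)=(2,1,0)$. Since $\partial_1x_{2,1}=0$ by (5), we obtain
$$[\phi_1,E_2]=(q^2-q^{-2})x_{2,1}\ne0 .$$
The automorphism $Y_1$ fixes $E_2$ and $x_{2,1}$, and $Y_1\phi_1=T\phi_1$ by Lemma 2. So $\epsilon=1$.

If $n=1$, then $T=T_0T_1$ and $y_1=T_0E_1=-e(E_0)$, so $v=-E_0$. By Lemma 1,
$$x_1=T_1^{-1}(-E_1E_0+q^{-4}E_0E_1)=-f(T_1^{-1}E_0)=fe^{(4)}v=e^{(3)}v.\qquad∎$$

**Proposition 7.** *The algebra $Z$ is commutative and is fixed pointwise by $T$. Moreover, $\rho_0\Psi_i(u)=\Psi_i(u)\otimes\Psi_i(u)$.*

*Proof.* Lemma 6 says that $[\psi_1,x_0]=\kappa x_1$ and $[\psi_1,y_0]=-\kappa y_1$. Applying $T^{m-1}$ gives $[\psi_1,y_{m-1}]=-\kappa y_m$. By the Leibniz rule,
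$$[\psi_1,\psi_{m-1}]=\kappa\,(T^{-1}\psi_m-\psi_m)\qquad(m\ge2).\tag{8}$$

Assume inductively that $T$ fixes $Z$ in all weights below $r\delta$. For $\phi_m$ of weight at most $r\delta$, formula (6) becomes
$$\rho_0\phi_m=\sum_k\phi_{m-k}\otimes\phi_k,$$
which is a symmetric tensor. By (4), $\rho_0\psi_m$ is symmetric too. These elements, for all vertices, generate $Z$, so $\rho_0$ is cocommutative on $Z_{r\delta}$.

By (3), any two homogeneous elements of $Z$ whose weights sum to $r\delta$ commute. Now (8) for $m\ge2$, and Lemma 6 for $m=1$, show that $T$ fixes every generator of weight $r\delta$. So $T$ fixes $Z_{r\delta}$, which completes the induction.

Finally $\phi_m=\psi_m$, and (6) is the stated coproduct formula. ∎

## 6. The form on the imaginary factor

Write $\langle\Psi_i(u),\Psi_j(u')\rangle=g_{ij}(uu')$.

**Proposition 8.** *With $D=\max(\tilde d_i,\tilde d_j)$,*
$$g_{ij}(u)=\frac{1-o(i)o(j)\,q^{-(\alpha_i|\alpha_j)}u^D}{1-o(i)o(j)\,q^{(\alpha_i|\alpha_j)}u^D},$$
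*except that at the exceptional vertex*
$$g_{11}(u)=\frac{(1-q^{-4}u)(1+q^2u)}{(1-q^4u)(1+q^{-2}u)}.$$

*Proof.* Write $g_{ij}(u)=\sum_mG_mu^{m\tilde d_i}$, with $G_m=0$ for $m<0$. By (5) and Proposition 7, the part of $\rho(x_{i,a}x_{j,b})$ whose left factor has $h=1$ is
$$\sum_dx_{i,a}\psi_{j,b-d}\otimes x_{j,d}+q^{(\alpha_i|\alpha_j)}\sum_d\psi_{i,a-d}x_{j,b}\otimes x_{i,d}.$$
We pair the first sum using Lemma 3 and the second using (7). Whenever the two arguments have equal weight, this gives
$$\langle x_{i,a}x_{j,b},\,x_{j,c}x_{i,d}\rangle=\nu_i\nu_j\big(q^{(\alpha_i|\alpha_j)}G_{a-d}+\delta_{ij}\delta_{bd}\big),$$
$$\langle x_{j,b}x_{i,a},\,x_{j,c}x_{i,d}\rangle=\nu_i\nu_j\,\delta_{ad}\qquad(i\ne j).$$
So each quadratic relation among the $x$'s gives a recurrence for $G_m$. In what follows, $m\ge0$.

*Distinct vertices.* By symmetry, we may assume that $k=\tilde d_i/\tilde d_j$ is an integer and that $a_{ij}\in\{0,-1\}$.

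If $a_{ij}=0$, applying $Y_i^{-m}$ to $[E_i,E_j]=0$ gives $[x_{i,m},x_{j,0}]=0$. Pairing with $x_{j,mk}x_{i,0}$ gives $G_m=\delta_{m0}$.

If $a_{ij}=-1$, pair (2) with $x_{j,mk}x_{i,1}$ to get
$$sG_m-s\delta_{m0}=\delta_{m1}-s^2G_{m-1}.$$
Hence $g_{ij}=(1+s^{-1}u^D)/(1+su^D)$, as required.

*Equal vertices.* The element $e(x_p)=x_px_0-q_i^2x_0x_p$ lies in $U_>\cap\ker\partial_i'$. The ordered monomials of $U_>$ of its weight are $x_0x_p$ and, if $p=2$, also $x_1^2$. We have $\partial_i'(x_0x_p)=x_p\ne0$ and $\partial_i'(x_1^2)=0$. So $e(x_1)=0$ if $p=1$, and $e(x_2)=\vartheta x_1^2$ for some scalar $\vartheta$ if $p=2$. Apply $T^{-m}$ to this relation and pair with $x_{2m}x_p$.

For $p=1$ the result is
$$q_i^2G_m+\delta_{m1}=q_i^4G_{m-1}+q_i^2\delta_{m0}.$$
Hence $g_{ii}=(1-q_i^{-2}u^D)/(1-q_i^2u^D)$.

For $p=2$ the result is
$$q^2G_m+\delta_{m2}-q^4G_{m-2}-q^2\delta_{m0}=\vartheta\,(q^2G_{m-1}+\delta_{m1}).$$
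Hence
$$g_{11}=\frac{1+q^{-2}\vartheta u-q^{-2}u^2}{1-\vartheta u-q^2u^2}.$$
By (7) and Lemma 6,
$$\nu_1G_1=\langle x_1,\psi_1x_0\rangle=\langle x_1,\kappa x_1+x_0\psi_1\rangle=\nu_1\kappa.$$
Thus $(1+q^{-2})\vartheta=\kappa$, so $\vartheta=q^4-q^{-2}$. The numerator and denominator now factor as stated. ∎

Taking logarithms gives, in all cases,
$$\log g_{ij}(u)=\sum_{r:\ i,j\in I^r}\frac{q^r-q^{-r}}{r}\,B^r_{ij}\,u^r.\tag{9}$$

## 7. Proof of the theorem

### The minors

Fix $r$ and drop it from $M^r$ and $B^r$. Write $[a]=[a]_{q^r}$ and $\{a\}=q^{ra}+q^{-ra}$. The minor $M(J)$ is the product of the minors of the connected components of $J$. So let $J$ be connected, with $l$ vertices.

If $J$ has type $A_l$, $D_l$ or $E_l$, put respectively
$$m_J(q)=[l+1],\qquad [2]\{l-1\},\qquad [2][l]-[3][l-3].$$
The values of $M(J)$ are as follows.

| Type of $J$ | Untwisted | Twisted, other than $A_{2n}^{(2)}$ |
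|---|---|---|
| simply laced, all $d_j=d$ | $[d]^l\,m_J(q^d)$ | $d^l\,m_J(q)$ |
| $B_l$ (one short vertex) | $[2]^{l-1}\{2l-1\}$ | $2^{l-1}\{l\}$ |
| $C_l$ (one long vertex) | $[2]\{l+1\}$ | $2\{l\}$ |
| $F_4$ | $[2]^2(\{6\}-1)$ | $4(\{4\}-1)$ |
| $G_2$ | $[3](\{4\}-1)$ | $3(\{2\}-1)$ |

In type $A_{2n}^{(2)}$, use the untwisted column if $1\notin J$. For $J=\{1,\dots,l\}$ the minor is $[2]^l[2l+1]$ when $r$ is odd, and $[2]^{l-1}\{2l+1\}$ when $r$ is even.

To verify these values, expand at a leaf $k$ with neighbour $k'$:
$$M(J)=B_{kk}M(J\setminus\{k\})-B_{kk'}^2M(J\setminus\{k,k'\}).$$

- For $A_l$, $B_l$, $C_l$ and the exceptional chain, use induction with $\{a\}[b]-[b-a]=[b+a]$ and $\{a\}\{b\}-\{b-a\}=\{b+a\}$.
- For $D_l$ and $E_l$, remove a leaf adjacent to the branch vertex.
- For $F_4$, the two expansions are $[2]^3\{5\}-[2]^2(\{4\}+1)$ and $4[2]\{3\}-4[3]$.
- For $G_2$, they are $[2][6]-[3]^2$ and $3[2]^2-9$.

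All these minors are nonzero and invariant under $q\mapsto q^{-1}$.

The graph of $B$ is a forest, so every nonzero term of its $(i,j)$ cofactor uses the path from $i$ to $j$. Hence $M_{ij}(J)$ is the $(i,j)$ cofactor of $B|_J$, and
$$\sum_{j\in J}M_{ij}(J)B_{jk}=\delta_{ik}M(J)\qquad(i,k\in J).\tag{10}$$
For example, in type $A_{2n}^{(2)}$, with $r$ odd and $i\le j$, we get
$$(B^{-1})_{ij}=(-1)^{j-i}\,\frac{[2i-1]_{q^r}\,[n-j+1]_{q^{2r}}}{[2]_{q^r}\,[2n+1]_{q^r}},$$
in agreement with [D, Proposition 7.3.2].

### Passing to the Killing form

Let $\omega$ be the automorphism of $U$ given by
$$E_i\mapsto-q_iF_i,\qquad F_i\mapsto-q_i^{-1}E_i,\qquad K_i\mapsto K_i^{-1}.$$
The defining properties of the two forms give $\langle x,y\rangle=(x,\omega y)$.

The map $\omega$ commutes with $\Omega$ and with each $T_i$. Indeed, both $\omega T_i$ and $T_i\omega$ send $E_i$ to $q_iK_i^{-1}E_i$. Their values on $E_j$, $j\ne i$, agree after the substitution $k\mapsto-a_{ij}-k$ in the formula for $T_iE_j$.

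Consequently $\omega E_\beta=-q_\beta F_\beta$ for real $\beta$. Substituting in the definition of $\psi_{i,m}$ gives $\omega\psi_{i,m}=\Omega\psi_{i,m}$. Taking logarithms gives $\omega E_{r,i}=-F_{r,i}$.

### Part (a)

By Lemma 5 and Proposition 7, the $E_{r,i}$ commute, generate $Z$, and are primitive for $\rho_0$. Let $a,b\in Z$ be primitive. By (3), the adjoint of multiplication by $a$ is a derivation of $Z$ that sends $b$ to $\langle a,b\rangle$. Hence $\langle\exp a,\exp b\rangle=\exp\langle a,b\rangle$ as formal series. It follows that
$$\log g_{ij}(u)=(q_i-q_i^{-1})(q_j-q_j^{-1})\sum_r\langle E_{r,i},E_{r,j}\rangle u^r .$$
Comparing with (9) and using $\omega E_{r,j}=-F_{r,j}$ proves (a).

### Parts (b) and (c)

Let $J=\{j\in I^r:j\ge i\}$. By (a) and (10), for $k\in J$,
$$(\bar E_{r,i},F_{r,k})=\delta_{ik}\,\frac{[r]_q\,M(J)}{r\,(q_i^{-1}-q_i)} .$$
The coefficients of $\bar E_{r,i}$ are fixed by $\Omega$, and the matrix in (a) is symmetric. Therefore $\omega\bar E_{r,i}=-\bar F_{r,i}$, and
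$$(\bar E_{r,i},\bar F_{r,j})=\delta_{ij}\,\frac{c_{r,i}}{q_i^{-1}-q_i},\qquad c_{r,i}\ne0 .$$

The $\bar E_{r,i}$ are thus mutually orthogonal primitive elements of nonzero norm. They generate $Z$, since they are obtained from the $E_{r,i}$ by an invertible triangular substitution. By the derivation property, the monomials $\prod\bar E_{r,i}^{\,k_{r,i}}$ are orthogonal, with norms $\prod k_{r,i}!\,\langle\bar E_{r,i},\bar E_{r,i}\rangle^{k_{r,i}}$. So they form a basis of $Z$, and the canonical tensor of the Killing form on $Z\times\omega Z$ is
$$\exp\Big(\sum_{r,i}\frac{\bar E_{r,i}\otimes\bar F_{r,i}}{(\bar E_{r,i},\bar F_{r,i})}\Big).$$
This is the expression for $\Theta_{\rm im}$ in (c).

For each $r$, the sum over $i$ is the canonical tensor of the pairing between the span of the $E_{r,i}$ and the span of the $F_{r,i}$. In these bases its coefficients are the entries of the inverse of the symmetric matrix in (a). By (10), this gives the expression for $\Theta_{\rm im}$ in (b).

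For real $\beta$, Lemma 3 gives $(E_\beta^k,F_\beta^k)=(k)_\beta!/(q_\beta^{-1}-q_\beta)^k$. So the canonical tensor on $\mathbb K[E_\beta]\times\mathbb K[F_\beta]$ is $\Theta_\beta$.

Finally, the factorization in Lemma 3 is isometric and $\omega$ is multiplicative. Hence $\Theta$ is the ordered product of the canonical tensors of the factors. This is the formula for $R$ in (b). ∎
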